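# An Exact Characterization of Disorder Taming Spatiotemporal Chaos in Strongly Driven Pendulum Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations show that unequal lengths can tame chaos in an array of forced damped pendulums, and that an autocorrelation order parameter peaks at intermediate disorder [F. Qi, Z. Hou and H. Xin, nlin/0301022]. We prove both statements in a strong-drive regime, where the dynamics is governed by one Bessel amplitude per pendulum. For random, alternating and linear disorder, there are parameters at which an arbitrarily small spread of lengths replaces extensive topological entropy by a globally attracting circle. This happens although every pendulum is chaotic in isolation, and chaos returns at a larger spread. For a binary pattern we give the optimal disorder in closed form, independently of the array size. With noise, we bound the largest Lyapunov exponent and derive an asymptotic formula for the order parameter.

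*PACS:* 05.45.-a; 05.45.Xt; 74.81.Fa

Irregularity in the parts of a nonlinear system can make the whole more regular. A standard example is the array of Braiman, Lindner and Ditto [1], whose spatiotemporal chaos disappears when the pendulum lengths are made unequal. Lindner, Prusha and Clay [2] located an optimal disorder using the largest Lyapunov exponent. Qi, Hou and Xin [3] recovered it from velocity autocorrelations and found that it survives noise.

Later simulations showed that a single impurity [4,5], even a chaotic one [5], or disordered driving phases [6] can also tame the array. For disordered lengths, the accepted explanation is that most pendulums leave their chaotic window and entrain the rest [3,5,6]. Indeed, Weiss, Kottos and Geisel [5] saw no taming when all the random lengths stayed inside that window. The recent theory of stabilization by heterogeneity [7,8] concerns the linear stability of a given state. We know of no proof that disorder removes the chaos of this array, or that an optimal disorder exists. In this letter we prove both, and we show that no regular pendulums are needed.

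We take the model of Refs. [1,3], in units where the mass and the driving frequency equal one:

$$l_n^2\ddot\theta_n+\gamma\dot\theta_n=-gl_n\sin\theta_n+\tau'+\tau\sin(t+t_0)-\kappa(L\theta)_n+\beta\Gamma_n(t).\tag{1}$$

Here $n=1,\dots,N$, $\gamma,\kappa>0$, and $(L\theta)_n=2\theta_n-\theta_{n+1}-\theta_{n-1}$ with free ends $\theta_0=\theta_1$, $\theta_{N+1}=\theta_N$. The $\Gamma_n$ are independent unit white noises, and $\beta=0$ in Theorems 1–3. States that differ by a common rotation through $2\pi$ are identified.

The lengths are $l_n=1+\sigma\xi_n$ with $|\xi_n|\le1$. There are three standard types of disorder [2,3]:

- *random:* the $\xi_n$ are independent and uniform on $[-1,1]$;
- *alternating:* $\xi_n=(-1)^n$;
- *linear:* $\xi_n$ increases linearly from $-1$ to $1$.

Our strong-drive regime is

$$\tau'=\gamma(p+\nu),\quad \tau=A\sqrt{1+\gamma^2},\quad A=p+x(p/2)^{1/3},\quad g=\frac{K}{2\pi}(p/2)^{1/3}.\tag{2}$$

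The integer $p$ tends to infinity, while $x\in\mathbb R$ and $K>0$ are fixed. The detuning $\nu$ is any quantity that tends to zero with $1/p$. It can be taken to be zero except in Theorem 3. Rescaling time restores the convention $g=1$.

To characterize the disorder, we first solve the linear problem. Choose $t_0$ so that the ac torque is $-A\,\mathrm{Im}[(i\gamma-1)e^{it}]$, and let $M=\mathrm{diag}(l_n^2)$. For $g=\nu=\beta=0$, Eq. (1) has the solution

$$\vartheta_n=pt-A|z_n|\sin(t+\arg z_n),\qquad z=(i\gamma-1)(\kappa L-M+i\gamma)^{-1}\mathbf 1 .$$

Our new quantity is the *kick*

$$k_n=2\pi g\,l_n\,J_p(A|z_n|),\tag{3}$$

which has the Bessel form of a Shapiro step width [9]. We write $k_{\min}$ and $k_{\max}$ for the smallest and largest $|k_n|$.

Norms are maximum norms. Reflection at the ends turns any smooth function $f(L)$ into convolution with the Fourier coefficients of $q\mapsto f(2-2\cos q)$. Hence $\|f(L)\|$ is bounded independently of $N$.

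Disorder is called *weak* if $\sigma=s(2p^2)^{-1/3}$ with $s$ fixed. A Neumann series then gives $z=\mathbf1+2\sigma(\kappa L-1+i\gamma)^{-1}\xi+O(\sigma^2)$. We use the expansion $J_p(p+y(p/2)^{1/3})=(2/p)^{1/3}[\mathrm{Ai}(-y)+o(1)]$, valid for bounded $y$ [10]. It yields, uniformly in $N$ and $\xi$,

$$k_n=K\,\mathrm{Ai}(-x-sr_n)+o(1),\qquad r=h(\kappa L)\xi,\qquad h(\mu)=\frac{2(\mu-1)}{(\mu-1)^2+\gamma^2}.\tag{4}$$

For the same pendulum in isolation, $r_n$ is replaced by $r_n^0=h(0)\xi_n$.

The name "kick" is explained by the following reduction. Put $\varphi=\theta-\vartheta$ and $X=(\varphi,v)$, with $v=\dot\varphi$. Operations on vectors are componentwise. On $[-\pi,\pi]$,

$$M\ddot\varphi+\gamma\dot\varphi+\kappa L\varphi=-\mathrm{Im}(e^{i\varphi}\dot F)+\gamma\nu\mathbf 1+\beta\Gamma,\qquad F_n(t)=gl_n\int_{-\pi}^te^{i\vartheta_n}dt'.\tag{5}$$

Bessel's integral gives $F_n(\pi)=k_ne^{ib_n}$ for a phase $b_n\in[0,2\pi)$. The *kicked chain* is Eq. (5) with right side $-\delta(t)\,k\sin(\varphi+b)+\beta\Gamma$. Let $\Phi$ and $\Phi_0$ be the maps from $t=-\pi$ to $t=\pi$ for Eq. (5) and for the kicked chain.

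Write the homogeneous linear equation as $\dot X=\mathcal AX$. Set $E(t)=e^{t\mathcal A}$ and $By=(0,M^{-1}y)$, and let $\mathcal N(t)$ be the linear response to the noise, with $\mathcal N(-\pi)=0$. The seminorm $[X]=\|\mathcal AX\|$ is equivalent to $\|v\|+\|L\varphi\|$. Finally, put

$$\rho(t)=F(t)-ke^{ib}1_{t>0},\qquad \varepsilon=p^{-1/6}+|\nu|,\qquad S=1+[X(-\pi)]+\sup_t\|\mathcal N(t)\|.$$

Replacing a strongly driven pendulum by a kicked one is a familiar approximation, as is the suppression of chaos at Bessel zeros [11]. We need it with error bounds.

**Lemma.** *Suppose that the disorder is weak, or that $N$ and $\sigma<1$ are fixed and all $|z_n|\ne1$. Let $X$ and $X^0$ be solutions of Eq. (5) and of the kicked chain, with the same initial state and noise. For large $p$,*

$$\sup_t\|v\|\le CS,\qquad \|X(t)-X^0(t)\|\le C(\varepsilon S+\|\rho(t)\|),\tag{6}$$

$$\|D\Phi\|\le Ce^{C\varepsilon S},\qquad\|D\Phi-D\Phi_0\|\le C\varepsilon Se^{C\varepsilon S}.\tag{7}$$

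*Moreover, $\rho(\pm\pi)=0$, $\|\rho\|\le C$ and $\int\|\rho\|dt\le Cp^{-1/6}$. For weak disorder, $C$ is independent of $N$ and $\xi$, and $M$ may be replaced by the identity in the kicked chain.*

*Proof.* For weak disorder, $A|z_n|=p+O(p^{1/3})$ and $\arg z_n=O(p^{-2/3})$. Hence $\dot\vartheta_n\ge cpt^2$ for $Cp^{-1/3}\le|t|\le\pi$, and $\dot\vartheta_n$ has at most three intervals of monotonicity. Now $\rho_n(t)$ is the integral of $gl_ne^{i\vartheta_n}$ over $[-\pi,t]$ if $t<0$, and minus the integral over $[t,\pi]$ if $t>0$. Van der Corput's first-derivative test [12] gives

$$\|\rho(t)\|\le C\min(1,\,p^{-2/3}t^{-2}).$$

In the other case, $|\dot\vartheta_n|+|\ddot\vartheta_n|\ge cp$. The first- and second-derivative tests then give $|F_n|\le Cgp^{-1/2}\le Cp^{-1/6}$. This proves the bounds on $\rho$.

Insert $dF=ke^{ib}\delta(t)dt+d\rho$ into Duhamel's formula and integrate by parts, which is allowed because $\varphi$ is $C^1$:

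$$\begin{aligned}X(t)={}&E(t+\pi)X(-\pi)+\mathcal N(t)-1_{t>0}E(t)B\,k\sin(\varphi(0)+b)-B\,\mathrm{Im}(\rho e^{i\varphi})(t)\\&-\int_{-\pi}^tE(t-t')\big[\mathcal AB\,\mathrm{Im}(\rho e^{i\varphi})-B\,\mathrm{Re}(\rho e^{i\varphi})v\big]dt'+O(|\nu|).\end{aligned}$$

The velocity component of the first term is $O([X(-\pi)])$. Thus $V=\sup\|v\|$ satisfies $V\le CS+C\varepsilon V$, and so $V\le CS$. The integral is then $O(\varepsilon S)$. The fourth term has no position component, so $\varphi(0)=\varphi^0(0)+O(\varepsilon S)$. This gives (6).

Differentiate the same formula along a tangent solution $U=(u,\dot u)$. Bound $u(0)$ and $u(t)$ in the third and fourth terms by the position component of the formula. This gives

$$\|U(t)\|\le C\|U(-\pi)\|+CS\int_{-\pi}^t\|\rho\|\,\|U\|\,dt'.$$

Gronwall's inequality proves the first bound in (7). Reinserting it proves the second.

Finally, replacing $M$ by the identity changes $\mathcal AX$ by $O(\sigma[X])$, which is absorbed in these errors. ∎

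For fixed $N$, the operator $\mathcal A$ has a simple zero eigenvalue, with eigenvector $e=(2\pi\mathbf1,0)$. Its other eigenvalues have negative real parts. So there are a seminorm $[\cdot]'$, equivalent to $[\cdot]$, and a number $\alpha<1$ such that

$$[\Phi X]'\le\alpha[X]'+C_N\big(k_{\max}+\sup\|\mathcal N\|\big)+C\varepsilon S.\tag{8}$$

For $M=I$, write

$$E(2\pi)=\begin{pmatrix}E_{11}&G\\E_{21}&E_{22}\end{pmatrix}.$$

Here $G=G(L)$, where $G(\mu)=y(2\pi)$ for $\ddot y+\gamma\dot y+\kappa\mu y=0$, $y(0)=0$, $\dot y(0)=1$. If $16\kappa\le\gamma^2$, then $G(\mu)>0$ on $[0,4]$, so $\|G^{-1}\|$ is bounded independently of $N$. For a given $N$, $G$ is invertible for all other $\kappa$ outside a discrete set. We exclude that set from now on.

We call the array *tamed* if $\Phi$ has an invariant $C^2$ circle such that every orbit converges to an orbit on it. Every motion is then asymptotically periodic or quasi-periodic, and the attractor has zero topological entropy. Let $\mathcal B_R=\{[X]\le R\}$.

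**Theorem 1.** *There are positive constants $C_0$, $c_N$, $c_0$, independent of $x,K,s,\xi$, such that the following hold for weak disorder and large $p$.*

*(a) If $k_{\min}\ge2C_0$, then $\Phi$ has a compact invariant set with topological entropy $N\log\lfloor k_{\min}/C_0\rfloor$. Every orbit in this set expands $N$ directions exponentially.*

*(b) If $k_{\max}\le c_N$, the array is tamed.*

*(c) If $16\kappa\le\gamma^2$, $k_{\max}\le c_0$ and $R$ is given, then almost every orbit starting in $\mathcal B_R$ has no positive Lyapunov exponent.*

*When $16\kappa\le\gamma^2$, the constants $C_0$, $c_0$ and the thresholds for $p$ in (a) and (c) are independent of $N$.*

*Proof of (a).* We use the anti-integrable method [13]. By the Lemma, $E(\pi)\Phi E(-\pi)$ has the form

$$(\varphi,v)\mapsto E(2\pi)\big(\varphi,\,v-k\sin(\varphi+b)\big)+(\mathcal E_1,\mathcal E_2),$$

where the $\mathcal E_i$ are $o(1)$ in $C^1$ on bounded sets. Let $q=\lfloor k_{\min}/C_0\rfloor$ and choose any symbols $m_j\in\{0,\dots,q-1\}^N$, $j\in\mathbb Z$. Consider sequences with

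$$\|\varphi_j+b-\pi m_j\|\le\pi/6,\qquad\|v_j\|\le C_1q.$$

On these sequences define a map $(\varphi,v)\mapsto(\tilde\varphi,\tilde v)$ by

$$\begin{aligned}w_j&=G^{-1}\big(\varphi_{j+1}-E_{11}\varphi_j-\mathcal E_1(\varphi_j,v_j)\big),\\ \tilde\varphi_j&=\pi m_j-b+(-1)^{m_j}\arcsin\frac{v_j-w_j}{k},\\ \tilde v_{j+1}&=E_{21}\varphi_j+E_{22}w_j+\mathcal E_2(\varphi_j,v_j).\end{aligned}$$

Its fixed points are exactly the orbits that obey these bounds.

Choose $C_1$, depending only on the norms of $E(2\pi)$ and $G^{-1}$, so that $w$ and $\tilde v$ are bounded by $C_1q$ and have increments at most $C_1\|\delta\varphi\|+o(1)\|\delta v\|$. If $C_0\ge6C_1$, the argument of the arcsine is at most $1/3$ in modulus, so the set of sequences is mapped into itself. Since $k_{\min}\ge12C_1$, the map contracts the norm $\max(\|\varphi\|,\|v\|/4C_1)$ by a factor $1/2$.

Each symbol sequence therefore codes exactly one orbit. These orbits form a compact set conjugate to the full shift on $q^N$ symbols. Identifying states modulo $e$ is finite-to-one on this set, so it preserves the entropy.

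On these orbits $|\cos(\varphi_n+b_n)|\ge\sqrt3/2$. A tangent vector $(u,w)$ in a cone $\|w\|\le C_2\|u\|$ has an image $(u',w')$ with

$$\|u'\|\ge(ck_{\min}-C)\|u\|,\qquad w'=E_{21}u+E_{22}G^{-1}(u'-E_{11}u)+o(1)\|u\|.$$

Taking first $C_2$ and then $C_0$ large makes the cone invariant and expanded. It contains the $N$-dimensional space $w=0$.

*Proof of (b).* The map $E(2\pi)$ fixes the circle $\mathbb Re$ (modulo $e$) pointwise and contracts the transverse directions. On $\mathcal B_1$, the Lemma shows that $\Phi$ is within $C_Nk_{\max}+o(1)$ of $E(2\pi)$ in $C^1$.

We apply the persistence theorem for normally attracting manifolds [14]. It gives a nearby invariant circle that attracts a fixed neighborhood with asymptotic phase. The circle is $C^2$, because $\Phi$ is smooth and the tangential rates are close to one. By (8), every orbit enters that neighborhood if $c_N$ is small. Denjoy's theorem describes the motion on the circle.

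*Proof of (c).* Baesens and MacKay [15] found an order that is preserved by second-order chains when the damping dominates the on-site force. Their condition fails here, since $g\to\infty$. We show that the period map nevertheless preserves the cone

$$\mathcal C=\{(u,\dot u):\ u\ge0,\ M\dot u+\tfrac12\gamma u\ge0\}.$$

Fix $R'$ and a solution starting in $\mathcal B_{R'}$. Its variational equation is

$$l_n^2\ddot u_n+\gamma\dot u_n+(\kappa d_n+\dot Q_n)u_n=\kappa\sum_{j\sim n}u_j,\qquad Q_n(t)=\int_{-\pi}^t\mathrm{Re}(e^{i\varphi_n}dF_n),$$

where $d_n\le2$ counts the neighbors $j\sim n$. Integration by parts gives $|Q_n(t)|\le k_{\max}+\|\rho(t)\|+o(1)$.

Choose $\eta>0$ with $\eta+12\pi^2\eta^2<\gamma^2/10$. If $c_0$ is small, depending only on $\gamma$, then for large $p$

$$|Q_n(\pi)|+3\int_{-\pi}^\pi Q_n^2\,dt\le2\pi\eta.$$

Define

$$y_n=\int_{-\pi}^t(3Q_n^2-\eta)\,dt',\qquad H_n=\frac\gamma2+Q_n+y_n,\qquad w_n=l_n^2\dot u_n+H_nu_n.$$

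Then $|y_n|\le2\pi\eta$, $H_n(-\pi)=\gamma/2$ and $H_n(\pi)\le\gamma/2$. The variational equation becomes

$$\dot u_n=\frac{w_n-H_nu_n}{l_n^2},\qquad \dot w_n=-\frac{\gamma-H_n}{l_n^2}w_n+\Lambda_nu_n+\kappa\sum_{j\sim n}u_j,$$

where, since $l_n\to1$ and $2\kappa\le\gamma^2/8$,

$$\Lambda_n=\dot y_n-\kappa d_n+\frac{\gamma^2/4-(Q_n+y_n)^2}{l_n^2}\ge\frac{\gamma^2}{10}-\eta-3y_n^2>0 .$$

This system is cooperative and irreducible. Thus $D\Phi$ maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$. Since $\mathcal B_{R'}$ is convex, $\Phi$ is strongly increasing there, for the order defined by $\mathcal C$.

Next we choose $R'$, independently of $N$, so that orbits from $\mathcal B_R$ stay in $\mathcal B_{R'}$. We have

$$E(2\pi)-I=\Big(\int_0^{2\pi}E(t)\,dt\Big)\mathcal A.$$

On each mode the integral has positive eigenvalues. Its inverse therefore has entries that are smooth functions of $L$, and is bounded uniformly in $N$.

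On $\mathcal B_{R'}$ we have $\Phi X=E(2\pi)X+O(1)$, with a constant independent of $R'$ once $p$ is large. Consequently

$$\|\Phi X-X\|\le C([X]+1),\qquad[X]\le C(\|\Phi X-X\|+1).$$

Let $X_j=\Phi^jX_0$ with $X_0\in\mathcal B_R$. Then $-me\le X_1-X_0\le me$ for an integer $m\le C(R+1)$. Since $\Phi$ is increasing and commutes with translation by $e$, the same inequalities hold for $X_{j+1}-X_j$ as long as $X_0,\dots,X_j\in\mathcal B_{R'}$. They imply $[X_{j+1}]\le C'(m+1)$. Taking $R'$ larger than this bound and than $R$ closes the induction.

In the coordinates of the cone, $D\Phi^j$ is a nonnegative matrix and $e$ is a positive vector. Moreover,

$$\int_0^1D\Phi^j(X+te)\,e\,dt=\Phi^j(X+e)-\Phi^j(X)=e.$$

Hence $\int_0^1\|D\Phi^j(X+te)\|\,dt\le CN$ for all $j$. So $\sum_jj^{-2}\|D\Phi^j\|$ is finite almost everywhere on each line in the direction $e$. Fubini's theorem completes the proof. ∎

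We now apply this characterization to the three types of disorder.

**Theorem 2.** *Let $N$ be even. Let $\xi$ be the alternating pattern, the linear pattern, or almost any random pattern. For all but countably many $\kappa>0$, and any integer $q\ge2$, there are $x$, $K$ and $0<s_1<s_2$ such that for all large $p$:*

*(i) at $s=0$, the array has entropy at least $N\log q$;*

*(ii) at $s=s_1$, the array is tamed, although each of its pendulums has entropy at least $\log q$ in isolation;*

*(iii) at $s=s_2$, the array again has entropy at least $N\log q$.*

*Furthermore, for any $x$ and $K$, every sufficiently large fixed $s$ tames the array for large $p$.*

*Proof.* The eigenvectors of $L$ are $f_j(n)=\cos[\pi j(n-\frac12)/N]$, $0\le j<N$, with distinct eigenvalues $\mu_j\in[0,4)$. Those with odd $j$ span the vectors that are antisymmetric under $n\mapsto N+1-n$.

We claim that $\xi\cdot f_j\ne0$ for all odd $j$. For random $\xi$ this holds almost surely. For the linear pattern, $L\xi$ is a nonzero multiple of $\delta_N-\delta_1$, where $\delta_n$ is the $n$th coordinate vector. For the alternating pattern the same is true of $(4-L)\xi$. The claim follows because $f_j(N)=-f_j(1)\ne0$.

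For integer vectors $a$ and $a^0$, consider

$$a\cdot r+a^0\cdot r^0=\sum_jh(\kappa\mu_j)\frac{(a\cdot f_j)(\xi\cdot f_j)}{f_j\cdot f_j}+h(0)\,a^0\cdot\xi .$$

This is a rational function of $\kappa$. If $a$ is not symmetric, it has a pole at $(1+i\gamma)/\mu_j$ for some odd $j$, and so has finitely many zeros. Discard all these zeros. For every remaining $\kappa$, a relation $a\cdot r+a^0\cdot r^0=0$ forces $a$ to be symmetric. In particular, all $r_n\neq0$. Since $\mathrm{Ai}$ vanishes at $\pm\infty$, the last assertion follows from (4) and Theorem 1(b).

Kronecker's theorem says that $t\Omega$ comes arbitrarily close to a point $\zeta$ modulo $2\pi$, for arbitrarily large real $t$, provided $a\cdot\zeta\in2\pi\mathbb Z$ for every integer vector $a$ with $a\cdot\Omega=0$. Take $\Omega=(r,r^0)$. Let $\zeta$ have first half $((-1)^n\pi/2)_n$ and second half zero. The first half is antisymmetric, so the condition holds.

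Put $K'=4qC_0$, where $C_0$ is large enough for both the array and a single pendulum. We obtain $t_1>0$ with

$$K'|\cos t_1r_n|<c_N/2,\qquad\cos t_1r_n^0>1/2\qquad\text{for all }n.$$

Taking $\zeta=0$ gives $t_2>t_1$ with all $\cos t_2r_n>1/2$.

Now let $x\to\infty$ along the values with $\frac23x^{3/2}-\frac\pi4\in2\pi\mathbb Z$. The Airy asymptotics [10] give, for bounded $y$,

$$\sqrt\pi\,x^{1/4}\mathrm{Ai}(-x-y/\sqrt x)\to\cos y .$$

Fix a large such $x$, and set $K=\sqrt\pi x^{1/4}K'$ and $s_i=t_i/\sqrt x$. By (4), the kicks at $s_i$ are as close as we wish to $K'\cos t_ir_n$ in the array, and to $K'\cos t_ir_n^0$ in isolation. At $s=0$ they are close to $K'$. Theorem 1 gives (i)–(iii). ∎

The disorder amplitudes in Theorem 2 are $O(p^{-2/3})$, so they are arbitrarily small. The conditions on the kicks are strict inequalities, so each behavior occupies an interval of $s$. Repeating the choice of the $t_i$ gives any finite number of alternations between order and chaos.

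The parameters in Theorem 2 depend on $N$. This dependence disappears for the binary pattern

$$\xi=(1,-1,-1,1,1,-1,-1,\dots),$$

which satisfies $L\xi=2\xi$ for every even $N$. Let $-a_1\approx-2.338$ and $-a_2\approx-4.088$ be the first two zeros of $\mathrm{Ai}$. Set $x=(a_1+a_2)/2$ and

$$\sigma_{\rm opt}=\frac{a_2-a_1}{4\,(2p^2)^{1/3}}\;\frac{(1-2\kappa)^2+\gamma^2}{|1-2\kappa|}.\tag{9}$$

**Theorem 3.** *Let $16\kappa\le\gamma^2$, with $\kappa$ outside a countable set, and take this pattern and this $x$. Let $K$ be large and $R\ge1$. For every large $p$ there is a detuning $\nu=o(1)$ such that the following hold for all even $N$ simultaneously.*

*(i) At $\sigma=0$, and at some $\sigma>\sigma_{\rm opt}$, the entropy is at least $N\log2$.*

*(ii) At $\sigma=\sigma_{\rm opt}$, every solution starting in $\mathcal B_R$ converges to a quasi-periodic solution, although each pendulum has entropy at least $\log 2$ in isolation.*

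*Proof.* Exclude $\kappa=1/2$. We have $r=h(2\kappa)\xi$, and (9) corresponds to $s|h(2\kappa)|=(a_2-a_1)/2$. At this $s$, every argument in (4) is $-a_1$ or $-a_2$, so $k_{\max}\to0$.

The isolated pendulums have arguments $-x\pm sh(0)$. These are zeros of $\mathrm{Ai}$ for only countably many $\kappa$. Zeros are also avoided by the array at $s=0$, and at all larger $s$ outside a discrete set. For large $K$, Theorem 1(a) gives all the entropy statements.

At $\sigma_{\rm opt}$, the states in which pendulums of equal length move identically form an invariant copy of the array with $N=2$. By Theorem 1(b), this copy contains an invariant circle, which is independent of $N$ and $C^1$-close to $\mathbb Re$.

Summing Eq. (5) over the sites and averaging in time shows that the mean advance per period on this circle is

$$\varrho=2\pi\nu+O(k_{\max}+p^{-1/6}).$$

It depends continuously on $\nu$. We can therefore choose $\nu=o(1)$ with $\varrho/2\pi$ irrational. By Denjoy's theorem, the circle has a continuous parametrization $Y(y)$ with

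$$\Phi Y(y)=Y(y+\varrho),\qquad Y(y+2\pi)=Y(y)+e.$$

Its tangent lies in the interior of $\mathcal C$, so every cone coordinate of $Y$ is strictly increasing. Hence the functions

$$y_+(X)=\min\{y:Y(y)\ge X\},\qquad y_-(X)=\max\{y:Y(y)\le X\}$$

are continuous.

By the proof of Theorem 1(c), an orbit $X_j$ from $\mathcal B_R$ stays in $\mathcal B_{R'}$. This set is compact modulo $e$, and $\Phi$ is strongly increasing on it. Thus $y_+(X_j)-j\varrho$ is nonincreasing and $y_-(X_j)-j\varrho$ is nondecreasing. The width $y_+-y_-$ decreases strictly at every point off the circle.

The width is constant on the limit set of the orbit, so it must vanish there. The two sequences therefore have a common limit $y_\infty$, and $X_j-Y(y_\infty+j\varrho)\to0$. ∎

We turn to the effect of noise, with $N$ fixed, $\beta>0$ and $\nu=0$. By (8), the stroboscopic process has a stationary law, and all moments of $[X]$ are bounded uniformly for large $p$. Gravity is a bounded force acting in the noisy directions. By Girsanov's theorem, the transition laws are therefore equivalent to the nondegenerate Gaussian laws of the linear chain, and so to each other. Doob's theorem [16] then shows that the stationary law is unique and mixing.

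Let $c_n(u)$ be the normalized autocorrelation of $\dot\theta_n$, averaged over the noise and over one driving period. With $\langle\cdot\rangle$ denoting the average over sites, the order parameter of Ref. [3] for a long lag window is

$$\mathcal T(\sigma)=\Big\langle\lim_{T\to\infty}\frac1T\int_0^Tc_n(u)^2du\Big\rangle .$$

Let $\lambda$ be the largest Lyapunov exponent per period.

**Theorem 4.** *For weak disorder, as $p\to\infty$,*

$$p^2\Big(\frac12-\mathcal T\Big)=\frac{\beta^2}{\gamma}+\frac{\langle k_n^2\rangle}{4\pi\gamma}+O\big(k_{\max}(1+k_{\max})e^{-c\beta^2}\big)+o(1).\tag{10}$$

*The left side is also at least $c_\beta\langle k_n^2\rangle-C\beta^2-o(1)$, with $c_\beta>0$. Moreover,*

$$\lambda\le Ck_{\max}+o(1),\qquad\text{and}\qquad\lambda\ge\log k_{\min}-C_\beta-o(1)\ \text{ if }k_{\min}\ge2C_0.\tag{11}$$

*The constants are independent of $x,K,s,\xi$, and only $c_\beta$ and $C_\beta$ depend on $\beta$.*

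*Let $N$ be even, $\kappa$ outside a countable set, $\mathrm{Ai}(-x)\ne0$, and $K$ large depending on $\beta$. For each of the three types of disorder and all large $p$, there are $0<\sigma_1<\sigma_2<1$ with*

$$\mathcal T(\sigma_1)>\max\{\mathcal T(0),\mathcal T(\sigma_2)\}.$$

*In the random case, $\mathcal T$ is here averaged over realizations.*

*Proof.* Let $P_n$ be the power in the first harmonic of the periodic function $\mathbb E\dot\theta_n(t)$, and let $P_n'$ be the rest of the variance of $\dot\theta_n$. By mixing, the autocovariance is the sum of $P_n\cos u$, higher harmonics of total power at most $P_n'$, and a decaying term. The contribution $\mathcal T_n$ of site $n$ therefore satisfies

$$\frac{P_n^2}{2(P_n+P_n')^2}\le\mathcal T_n\le\frac{P_n^2+P_n'^2}{2(P_n+P_n')^2}\le\frac12 .$$

The moment bounds give $P_n=\frac12(A|z_n|+O(1))^2$ and $P_n'=O(1)$. If $z_n$ stays away from zero, it follows that

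$$p^2\big(\tfrac12-\mathcal T_n\big)=2P_n'/|z_n|^2+o(1).\tag{12}$$

Here $P_n'$ is the mean square of $v_n$, less the power in the zeroth and first harmonics of $\mathbb Ev_n$.

Along any sequence $p\to\infty$, with $\xi$ allowed to vary, pass to a subsequence on which $k$ and $e^{ib}$ converge. By (6) and the moment bounds, the stationary law and its velocity moments converge to those of the kicked chain. We may therefore compute in that chain.

For weak disorder, the stationary balance of the energy $\frac12v\cdot v+\frac\kappa2\varphi\cdot L\varphi$ over one period reads

$$2\pi\gamma\,\langle\overline{\mathbb Ev_n^2}\rangle=\pi\beta^2+\Big\langle\mathbb E\big[\tfrac12k_n^2\sin^2(\varphi_n+b_n)-k_nv_n\sin(\varphi_n+b_n)\big]\Big\rangle .$$

The bar denotes a time average, and the right side is evaluated just before the kick.

Given the state at $t=-\pi$, the pair $(\varphi_n,v_n)$ at that moment is Gaussian, with $\mathrm{Var}\,\varphi_n\ge c\beta^2$. Also $\mathbb E|v_n|\le C(k_{\max}+\beta)$. After decreasing $c$, we obtain

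$$|\mathbb Ee^{i\varphi_n}|+|\mathbb Ee^{2i\varphi_n}|\le 2e^{-c\beta^2},\qquad|\mathbb E\,v_ne^{i\varphi_n}|\le C(1+k_{\max})e^{-c\beta^2}.$$

The mean velocity is the periodic linear response to the mean kicks, so it is $O(k_{\max}e^{-c\beta^2})$. Substituting these bounds into the energy balance and using (12) gives (10).

For the lower bound, condition again on the state at $t=-\pi$. The $n$th kick then has variance at least $c_\beta k_n^2$. For a fixed time after the kick, the velocity block of $E(t)$ has a bounded inverse. The direct noise response has variance $O(\beta^2)$. Hence $\langle P_n'\rangle\ge c_\beta\langle k_n^2\rangle-C\beta^2$, after adjusting $c_\beta$.

To prove (11), note that $\det D\Phi=\exp(-2\pi\gamma\sum l_n^{-2})$. So (7) gives $\log\|D\Phi^{\pm1}\|\le C(1+\varepsilon S)$. By (7) and uniform integrability, the logarithmic growth of a tangent vector in one step is the same under $D\Phi$ and $D\Phi_0$ up to $o(1)$ in mean, uniformly in the vector.

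In a norm with $\|E(2\pi)\|\le1$, we have $\|D\Phi_0\|\le1+Ck_{\max}$. This gives the upper bound.

For the lower bound we let the noise randomize the phase, as in Ref. [17]. Use the coordinates $(u,w)=E(\pi)U$ and the norm $\|U\|_*=\max(k_{\min}\|u\|,\|w\|)$. One step of $D\Phi_0$ gives

$$u'=G\big(y-k\cos(\varphi^0(0)+b)\,u\big),\qquad y=w+G^{-1}E_{11}u .$$

Given the past, $\varphi_n^0(0)$ has a bounded density modulo $2\pi$. Logarithmic singularities are integrable, so for each $n$

$$\mathbb E\log|y_n-k_nu_n\cos(\varphi_n^0(0)+b_n)|\ge\log\max(|y_n|,|k_nu_n|)-C_\beta .$$

We may assume $C_0\ge\|G^{-1}E_{11}\|$. Then for some $n$ the maximum on the right is at least $\frac12\|U\|_*$. Since $\|U'\|_*\ge k_{\min}\|u'\|$, the mean logarithmic growth is at least $\log k_{\min}-C_\beta$, with a new $C_\beta$. Summing over periods proves (11).

It remains to find $\sigma_1$ and $\sigma_2$. Write $\Delta=p^2(\frac12-\mathcal T)$. For large $K$, the lower bound on $\Delta$ gives $\liminf\Delta(0)>\beta^2/\gamma+2$.

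As in Theorem 2, all $r_n\ne0$ (almost surely in the random case). The limiting kicks in (4) therefore tend to zero as $s\to\infty$. By (10) and dominated convergence, a large fixed $s$ gives $\sigma_1$ with $\limsup\Delta(\sigma_1)<\beta^2/\gamma+1$.

Now keep $\sigma$ fixed. In the random case, $|z_n|^2$ is a nonconstant rational function of the lengths. In the other two cases it is a nonconstant rational function of $\sigma$, with derivative $2r_n$ at zero. So $|z_n|\notin\{0,1\}$ almost surely, or for all but finitely many $\sigma$, respectively.

Then $k\to0$, and the limiting chain is linear. Its Gibbs law gives $P_n'=\beta^2/(2\gamma l_n^2)$. Since $\kappa L-M$ is symmetric, $\langle|z_n|^2\rangle\le(1+\gamma^2)/\gamma^2$. By (12) and the Cauchy–Schwarz inequality,

$$\lim\Delta(\sigma)=\frac{\beta^2}{\gamma}\Big\langle\frac1{l_n^2|z_n|^2}\Big\rangle\ge\frac{\beta^2\gamma}{1+\gamma^2}\Big\langle\frac1{l_n}\Big\rangle^2 .$$

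As $\sigma\to1$, the right side diverges for the alternating and linear patterns, and so does its mean over random patterns. In the random case Fatou's lemma applies, because $\Delta\ge0$. A suitable $\sigma_2$ near one thus has $\liminf\Delta(\sigma_2)>\beta^2/\gamma+2$. ∎

Equations (4) and (10) give the order parameter as an explicit function of the disorder, with an error exponentially small in $\beta^2$. Up to that error, noise lowers the whole curve without moving its peaks. This matches the robustness reported in Ref. [3]. The fall of $\mathcal T$ near $\sigma=1$, however, comes from the strong noise response of short pendulums and not from chaos.

Equation (11) shows that the same kicks control the Lyapunov exponent used in Ref. [2]. For large kicks, the chaos of Theorems 2 and 3 is seen by typical noisy trajectories, both in the uniform array and in the isolated pendulums. At the optimum (9), $\limsup_{p\to\infty}\lambda\le0$.

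The kicks also separate two mechanisms. Gravity averages out except when a pendulum nearly stops. When $s$ is large, each pendulum either never stops or reverses too quickly to be kicked strongly. This corresponds to the escape from the chaotic window proposed in Refs. [3,5]. At an Airy zero, by contrast, the pendulum reverses twice in quick succession and the two impulses cancel. Whether they cancel depends on the lengths of its neighbors, through $h(\kappa L)\xi$. An array can therefore cancel all its kicks while none of its members can do so alone.

In summary, we have proved that length disorder tames spatiotemporal chaos in Eq. (1), that the taming can be entirely collective, and that the order parameter of Ref. [3] is largest away from both zero and strong disorder. The results are asymptotic in the drive. They do not cover the simulated parameters of Refs. [1–3], which correspond to $p\approx3.8$ and $A\approx2$. Without noise, the chaos we establish is positive topological entropy. The collective windows of Theorem 2 depend on the realization and may be very narrow for large $N$.

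Several questions remain. How small can $p$ be? Is the noiseless uniform array chaotic on a set of positive volume? Does the convergence in Theorem 3 hold for all initial data with one choice of parameters for every $N$?
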